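# Constraint Release and Chain Sliding in Entangled Polymers: Exact Bounds on Tracer Diffusion, Dielectric Relaxation and Viscosity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The effect of constraint release on the diffusion coefficient, $D$, dielectric relaxation time, $\tau^\varepsilon$, and viscosity contribution, $\eta$, of a long tracer polymer is studied in a three-dimensional slip-link model, without closure approximations. Tube theories take the effective friction of the tracer, $\zeta$, to be proportional to the entanglement lifetime, $1/\gamma$. Lattice calculations have instead suggested a universal law $\zeta\sim\gamma^{-1/2}$. It is proved that both laws fail in this model. For all three transport coefficients, $c\,\gamma^{-0.54}\le\zeta\le C\,\gamma^{-\theta_1}$ with $\theta_1<1$. Constraint release and reptation are therefore not additive, and for slow release the discrepancy grows as a power of the lifetime. The upper bound arises because sliding replaces a fixed fraction of the lateral motion on every length scale. The lower bound follows from the intersection exponents of planar Brownian motion.

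## 1. Introduction

Fuchs and Schweizer [1] compared the finite size corrections of polymer mode coupling (PMC) theory with a wide range of transport data. In melts they identified constraint release as the main correction. They used it to describe how the dynamics of a tracer of length $N$ depends on the length, $P$, of the matrix chains, and found, for example, $\tau^\varepsilon\sim P^{3/4}N^{19/8}$ for $N\gg P$. These results rest on a mode coupling factorization whose error is unknown.

Tube theories rely on a different assumption. Constraints released at a rate $\gamma$ are taken to make the tube move as a Rouse chain with friction $\zeta\propto1/\gamma$ per entanglement. In the form due to Daoud and de Gennes and to Graessley [2],

$$D=D_{\rm rep}+{\rm const}\cdot\gamma/N ,\qquad D_{\rm rep}\sim N^{-2}. \tag{1}$$

For a reptating matrix, $\gamma\sim P^{-3}$, and constraint release should matter once the Struglinski–Graessley number $\gamma N$ is of order unity [3]. Klein's $P^{-5/2}$ law [4] changes the effective release rate but keeps the linear law. Linearity in the release rate is also built into self-consistent tube theories [5] and, for slow release, into the friction used to describe slip-spring simulations [6]. Tension equilibration along the chain has been recognized as an extra source of relaxation after a release event [7]. There is still no consensus on the release time appropriate to experiments [8].

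The closest earlier work is numerical. Klein Wolterink and Barkema [9] observed that reptation and sideways moves act cooperatively in a lattice model. Drzewiński and van Leeuwen [10] fitted $\zeta\sim\gamma^{-\theta}$ in two lattice models and found effective exponents from about 0.5 to 0.85. They argued that the asymptotic value is universal and equals $1/2$. We know of no derivation of either $\theta=1$ or $\theta=1/2$ from a model containing both kinds of motion.

The present paper shows that neither value is correct for a slip-link model. Section 2 defines the model and states the bounds. The upper bound on the friction is proved in section 3, and the lower bound in section 4. Section 5 discusses consequences, limitations and possible tests.

## 2. Model and Results

### A. Slip-Link Model

We use Schieber's discrete slip-link model [11] with simplified rules for the friction and the chain ends. Contour lengths are measured in units of the entanglement degree of polymerization, and $N\ge2$ is an integer.

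In equilibrium the tracer is a Brownian path $\mathbf r(s)=(x,y,z)$, $0\le s\le N$, with unit variance per component and unit contour length. Slip-links sit at the points $s_1<\dots<s_Z$ of an independent Poisson process of unit density. The state consists of the $s_i$ and the positions $\mathbf r_i=\mathbf r(s_i)$, including the ends $s_0=0$ and $s_{Z+1}=N$. Strand $i$ has contour length $n_i=s_i-s_{i-1}$ and vector $\mathbf Q_i=\mathbf r_i-\mathbf r_{i-1}$.

Three processes act, each obeying detailed balance.

* *Sliding.* Each $s_i$ diffuses with unit mobility at fixed $\mathbf r_i$.
* *Constraint release.* Each link is removed at rate $\gamma$. New links are inserted at rate $\gamma$ per unit contour length, at positions drawn from the Gaussian bridge between their neighbors.
* *End motion.* The two ends diffuse with unit mobility. Within unit contour distance of an end, links are also removed and inserted at unit rate.

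For a function $F$ of the state, let $\delta_sF$ be its change when a link is inserted at $(s,\mathbf r(s))$, and let $\nabla_i=\partial/\partial\mathbf r_i$. The dynamics is defined by the Dirichlet form $\mathcal E=\mathcal E_s+\gamma\mathcal E_r+\mathcal E_e$, where

$$\mathcal E_s=\Big\langle\sum_{i=1}^Z\Big(\frac{\partial F}{\partial s_i}\Big)^2\Big\rangle,\qquad \mathcal E_r=\int_0^N\langle(\delta_sF)^2\rangle\,ds,$$

$$\mathcal E_e=\langle|\nabla_0F|^2+|\nabla_{Z+1}F|^2\rangle+\Big(\int_0^1+\int_{N-1}^N\Big)\langle(\delta_sF)^2\rangle\,ds. \tag{2}$$

The form is obtained by closure from smooth functions, so inequalities need only be checked on those.

Two properties of Poisson points will be used [14]. The Mecke formula states that an averaged sum over links equals the integral over $s$ of the average with a link added at $s$. The Poincaré inequality states that the variance of $F$ with respect to the links in an interval $I$ is at most $\int_I\langle(\delta_sF)^2\rangle ds$.

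### B. Transport Coefficients

Call $F$ *internal* if it is invariant under translations of the chain. Call it a *position* if a translation by $\mathbf a$ increases it by $a_x$. For reversible dynamics and a centered observable $O$, one has the exact formulae [12]

$$D=\inf_{F\ {\rm position}}\mathcal E(F),\qquad \int_0^\infty\langle O(t)O(0)\rangle\,dt=\sup_{F\ {\rm internal}}\frac{\langle OF\rangle^2}{\mathcal E(F)}. \tag{3}$$

Prähofer and Spohn [13] applied the first of these to pure reptation.

The integral in eqn. (3) defines $N\tau^\varepsilon$ when $O$ is the end-to-end component $R=x_{Z+1}-x_0$. It defines $N\eta$ when $O$ is the shear stress $\sigma=\sum_iQ_i^xQ_i^y/n_i$, so that $\eta$ is the Green–Kubo viscosity of the tracer per strand. We introduce three effective friction coefficients,

$$\zeta_D=\frac1{ND},\qquad\zeta_\tau=\frac{12\,\tau^\varepsilon}{N^2},\qquad\zeta_\eta=\frac{12\,\eta}{N}. \tag{4}$$

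For a Rouse chain all three equal the friction per unit contour length.

### C. Bounds on the Friction

The result of this paper is the following. *There are absolute constants $c,C>0$ and $\theta_1<1$ such that, for $0<\gamma\le1$ and for $\zeta$ equal to any of $\zeta_D$, $\zeta_\tau$, $\zeta_\eta$,*

$$\zeta\le C\,\gamma^{-\theta_1}\qquad\text{for all }N\ge1/\gamma, \tag{5}$$

$$\liminf_{N\to\infty}\zeta\ \ge\ c\,\gamma^{-0.54}. \tag{6}$$

*For $\zeta_D$, eqn. (5) already holds for $N\ge\gamma^{-\theta_1}$.*

Below, $c$ and $C$ denote absolute constants which may change from line to line.

## 3. Upper Bound on the Friction

In this section $F$ is either internal or a position. For a random displacement field $\mathbf Y(s)$ define

$$(\mathbf Y,F)=\Big\langle\sum_{i=0}^{Z+1}\mathbf Y(s_i)\cdot\nabla_iF\Big\rangle,\qquad\|\mathbf Y\|^2=\Big\langle\int_0^N|\mathbf Y|^2ds\Big\rangle .$$

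Every position satisfies $(\hat{\mathbf x},F)=1$. For internal $F$, Gaussian integration by parts gives

$$\langle RF\rangle=\big((s-N/2)\,\hat{\mathbf x},F\big),\qquad\langle\sigma F\rangle=\big((y(s)-y_{\rm cm})\,\hat{\mathbf x},F\big). \tag{7}$$

By eqn. (3), the task is to bound these pairings in terms of $\mathcal E(F)$.

The tangent of the path is expanded in Rouse modes,

$$\mathbf b=\mathbf r'=\sum_{p\ge1}\boldsymbol\xi_p\,e_p(s),\qquad e_p=\sqrt{2/N}\,\sin k_ps,\qquad k_p=\pi p/N .$$

The $\boldsymbol\xi_p$ are independent standard Gaussian vectors. All fields below are functions of the $\boldsymbol\xi_p$ alone. A sine or cosine series $f$ has *bandwidth* $M$ if it contains no mode above $M$. In that case $\|f'\|\le k_M\|f\|$.

### A. Cost of Lateral Motion

Let $I_l=[l-1,l+1]\cap[0,N]$ for $l=0,\dots,N$. Suppose that $\mathbf Y$ has degree at most $m$ in the Gaussian variables, and that

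$$\langle|\mathbf Y(s)|^2\rangle\le h_l,\qquad\langle|\mathbf Y(s)-\mathbf Y(t)|^2\rangle\le h_l\,|s-t|\qquad\text{for }s,t\in I_l. \tag{8}$$

We show that

$$(\mathbf Y,F)^2\le C\,(m+1)\Big(\sum_lh_l\Big)\,\gamma^{-1}\mathcal E(F). \tag{9}$$

Write $\mathbf Y=\sum_l\chi_l\mathbf Y$, where $\chi_l=\max(1-|s-l|,0)$. Let $F^{(l)}$ be $F$ evaluated after deleting all links in $I_l$. This interval is empty with probability at least $e^{-2}$, so the Poincaré inequality gives

$$\langle(F-F^{(l)})^2\rangle\le C\int_{I_l}\langle(\delta_sF)^2\rangle\,ds. \tag{10}$$

Now fix the $s_i$. Let $\mathbf f$ interpolate $\chi_l\mathbf Y$ linearly between the links in $I_l$ and the endpoints of $I_l$, and let it vanish outside $I_l$. By eqn. (8), each linear piece contributes at most $6h_l$ to $\langle\int|\mathbf f'|^2\rangle$. The mean number of pieces is at most three.

The pairing $(\chi_l\mathbf Y,F-F^{(l)})$ is the mean derivative of the internal function $F-F^{(l)}$ when the path is shifted along $\mathbf f$. Gaussian integration by parts turns it into the average of $F-F^{(l)}$ times the Skorokhod integral of $\mathbf f'$. For an integrand of degree at most $m$, that integral has mean square at most $(m+1)\langle\int|\mathbf f'|^2\rangle$ [15]. Hence

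$$(\chi_l\mathbf Y,F-F^{(l)})^2\le C(m+1)\,h_l\int_{I_l}\langle(\delta_sF)^2\rangle\,ds .$$

The remaining term, $(\chi_l\mathbf Y,F^{(l)})$, vanishes unless $l=0$ or $l=N$. For $l=0$ it equals $\langle\mathbf Y(0)\cdot\nabla_0F^{(0)}\rangle$, whose square is at most $e\,h_0\langle|\nabla_0F|^2\rangle$. The other end is treated in the same way. Summing over $l$ with the Schwarz inequality, and using $\mathcal E_r+\mathcal E_e\le\mathcal E/\gamma$, proves eqn. (9).

With $\mathbf Y=\hat{\mathbf x}$ this gives $\zeta_D\le C/\gamma$, the order of magnitude in eqn. (1). Sliding has not yet been used.

### B. Exchange of Lateral Motion for Sliding

Fix an integer $M$. Let $\Pi$ project a sine or cosine series onto the modes $p\le M$, and put $\mathbf b^<=\Pi\mathbf b$ and $\mathbf b^>=\mathbf b-\mathbf b^<$. Let $\partial^{-1}$ denote the primitive with zero mean. For a finite sine series $v=\sum_mc_me_m$, whose coefficients are polynomials in $\boldsymbol\xi_1,\dots,\boldsymbol\xi_M$, define

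$$\mathbf Y[v]=-v\,\mathbf b^<-\Pi(v\,\mathbf b^>)-\tfrac12\,\partial^{-1}(1-\Pi)(v'\,\mathbf b^>). \tag{11}$$

This field satisfies the exact identity

$$(\mathbf Y[v],F)=\Big\langle\sum_{i=1}^Zv(s_i)\frac{\partial F}{\partial s_i}\Big\rangle+\int_0^N\langle v'(s)\,\delta_sF\rangle\,ds. \tag{12}$$

Thus the displacement $\mathbf Y[v]$ can be traded for sliding with velocity $v$. Constraint release is needed only to absorb the stretching rate $v'$.

To prove eqn. (12), let $\phi_t$ be the flow of the vector field $e_m$ on $[0,N]$. Consider two transformations, both performed at fixed center of mass.

The first is $\mathbf b\to(\phi_t')^{1/2}\,\mathbf b\circ\phi_t$ together with $s_i\to\phi_t^{-1}(s_i)$. It preserves the law of $\mathbf b$ and changes the link density to $\phi_t'$. Its generator on $\mathbf b$ is the antisymmetric operator $A=e_m\partial+e_m'/2$. A change of variables shows that $\mathbf r_i-\mathbf r_0$ changes at the rate $-\frac12\int_0^{s_i}e_m'\,d\mathbf r$.

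The second is the rotation of $\mathbf b$, at fixed $s_i$, generated by $(1-\Pi)A(1-\Pi)-A$. This operator is antisymmetric. It has finite rank because $A$ couples mode $p$ only to the modes $|p\pm m|$. The rotation therefore preserves the equilibrium law.

Let $\mathcal T_m$ be the sum of the two generators. For a smooth, translation invariant function $\Phi$ of the path and the links,

$$\langle\mathcal T_m\Phi\rangle=\Big\langle\Phi\sum_{i=1}^Ze_m'(s_i)\Big\rangle=\int_0^Ne_m'(s)\,\langle\delta_s\Phi\rangle\,ds. \tag{13}$$

The last step uses the Mecke formula and $\int e_m'=0$.

Under $\mathcal T_m$ the tangent changes at the rate $(1-\Pi)A\mathbf b^>$, so $\boldsymbol\xi_1,\dots,\boldsymbol\xi_M$ stay fixed. The coordinate $s_i$ changes at the rate $-e_m(s_i)$. The position $\mathbf r_i$ changes at a rate $\mathbf Y(s_i)$, where

$$\mathbf Y'=(1-\Pi)A\mathbf b^>-(e_m\mathbf b)',\qquad\int_0^N(\mathbf Y+e_m\mathbf b)\,ds=0 .$$

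The second condition expresses the fixed center of mass. Since $A\mathbf b^>=(e_m\mathbf b^>)'-\frac12e_m'\mathbf b^>$, the solution is $\mathbf Y=\mathbf Y[e_m]$.

Apply eqn. (13) to $\Phi=c_mF$, or to $\Phi=c_m(F-x_{\rm cm})$ if $F$ is a position. Because $\mathcal T_mc_m=0$, summation over $m$ gives eqn. (12).

### C. Iteration over Length Scales

Let $1\le K_0\le N$ and $g=N/K_0$. Let $\mathbf U_0$ be a cosine series of bandwidth $K_0$ whose coefficients are affine in $\boldsymbol\xi_1,\dots,\boldsymbol\xi_{K_0}$. We prove that there is an absolute constant $\beta>0$ such that

$$(\mathbf U_0,F)^2\le C\,\|\mathbf U_0\|^2\,\big(g+\gamma^{-1}g^{-\beta/2}\big)\,\mathcal E(F). \tag{14}$$

The idea is to apply eqn. (12) on successively finer scales, gaining a fixed factor each time. Gains accumulate over scales in a similar way for diffusion in multiscale flows [16].

Put $K_j=8^jK_0$, and fix a small number $\alpha\le1/2$. Given $\mathbf U_j$, let $\mathbf W_j$ be its average over all modes above $K_j$, and let $\mathbf T_j=\mathbf U_j-\mathbf W_j$. Write $\mathbf b_S$ for the part of $\mathbf b$ with modes in the set $S$. Define

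$$v_j=\alpha\,\frac N{K_j}\;\mathbf b_{(2K_j,3K_j]}\cdot\mathbf W_j,\qquad\mathbf U_{j+1}=\mathbf U_j+\mathbf Y[v_j], \tag{15}$$

where $M=3K_j$ is used in eqn. (11).

**Structure of the fields.** By induction, $\mathbf W_j$ has bandwidth $2K_j$ and $v_j$ has bandwidth $5K_j$. Indeed, for $i<j$ the first two terms of $\mathbf Y[v_i]$ involve only modes up to $8K_i\le K_j$. The third term is linear in the higher modes. Hence $\mathbf W_j$ has bandwidth at most $K_j+5K_{j-1}$, and

$$\mathbf T_j=-\tfrac12\,\partial^{-1}\big(V_j'\,\mathbf b_{(K_j,\infty)}\big),\qquad V_j=\sum_{i<j}v_i. \tag{16}$$

The product in eqn. (16) contains only modes above $3K_j/8$.

Each step multiplies by two Gaussian factors, so $\mathbf U_j$ has total degree at most $2j+1$. A finer count is also needed. Call $(K_i,K_{i+1}]$ band $i$, and call $[1,K_0]$ band $-1$. Step $i$ produces degree at most two in band $i$, and every later step adds at most one. Thus $\mathbf W_j$ has degree at most $j-i+1$ in band $i$, for $-1\le i<j$.

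**Gain in one step.** Drop the index $j$, and let

$$\rho(s)=\sum_{2K<p\le3K}e_p(s)^2=\frac KN-\frac1N\sum_{2K<p\le3K}\cos2k_ps\ \le\ \frac{2K}N .$$

The cosines are orthogonal to $|\mathbf W|^2$, which has bandwidth $4K$. The last two terms of eqn. (11) are odd in $\mathbf b^>$. Averaging over the modes above $K$ therefore gives

$$\Big\langle\int\mathbf W\cdot\mathbf Y[v]\,ds\Big\rangle=-\alpha\|\mathbf W\|^2,\qquad\|v\|^2=\alpha^2\frac NK\|\mathbf W\|^2,\qquad\|v'\|^2\le C\alpha^2\frac KN\|\mathbf W\|^2. \tag{17}$$

**Size of the correction.** Next we show that

$$\|\mathbf Y[v]\|\le C\alpha\|\mathbf W\|. \tag{18}$$

There are four contributions.

(i) The modes in $(K,3K]$ are independent of $\mathbf W$. Gaussian fourth moments give $\|v\,\mathbf b_{(K,3K]}\|\le C\alpha\|\mathbf W\|$.

(ii) The modes up to $K$ are correlated with $\mathbf W$. If a polynomial $\Phi$ has degree at most $m$ in a standard Gaussian $\xi$, the Hermite recursion gives $\langle\xi^2\Phi^2\rangle\le(4m+2)\langle\Phi^2\rangle$. Band $i$ contributes to each component of $\mathbf b(s)$ a Gaussian of variance at most $2K_{i+1}/N$. The degree count then yields, for every $s$,

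$$\big\langle|\mathbf W|^2|\mathbf b_{[1,K]}|^2\big\rangle^{1/2}\le C\sum_{i=-1}^{j-1}\Big[(j-i+1)\frac{K_{i+1}}N\langle|\mathbf W|^2\rangle\Big]^{1/2}\le C\Big[\frac KN\langle|\mathbf W|^2\rangle\Big]^{1/2}.$$

Together with $\rho\le2K/N$, this gives $\|v\,\mathbf b_{[1,K]}\|\le C\alpha\|\mathbf W\|$.

(iii) The second term of eqn. (11) has norm at most $\|v\,\mathbf b_{(3K,8K]}\|\le C(K/N)^{1/2}\|v\|$.

(iv) For any scalar field $f$ independent of $\mathbf b_S$,

$$\sum_{q>M}k_q^{-2}\Big\langle\Big|\int e_q\,f\,\mathbf b_S\,ds\Big|^2\Big\rangle\le\frac6N\|f\|^2\sum_{q>M}k_q^{-2}\le C\,\frac NM\,\|f\|^2. \tag{19}$$

The third term of eqn. (11) thus has norm at most $C(N/K)^{1/2}\|v'\|$.

Inserting eqn. (17) into (iii) and (iv) completes the proof of eqn. (18).

**Contraction.** Let $z_j=\|\mathbf U_j\|$, so that $z_j^2=\|\mathbf W_j\|^2+\|\mathbf T_j\|^2$. Eqns. (16) to (19) give

$$\|\mathbf T_j\|\le C\alpha\sum_{i<j}8^{-(j-i)/2}z_i,$$

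$$z_{j+1}^2\le z_j^2-2\alpha\big(z_j^2-\|\mathbf T_j\|^2\big)+C\alpha\|\mathbf T_j\|z_j+C\alpha^2z_j^2 .$$

Assume that $z_i^2\le(1-\alpha)^iz_0^2$ for all $i\le j$. Then $\|\mathbf T_j\|\le C\alpha(1-\alpha)^{j/2}z_0$, and so

$$z_{j+1}^2\le(1-2\alpha+C\alpha^2)(1-\alpha)^jz_0^2 .$$

The constant depends on neither $j$ nor $\alpha$. Choosing $\alpha\le1/C$ closes the induction:

$$z_j^2\le(1-\alpha)^jz_0^2\qquad\text{for all }j. \tag{20}$$

**End of the iteration.** Stop at the largest $J$ with $K_J\le N$. Then $(1-\alpha)^J\le Cg^{-\beta}$, where $\beta=-\ln(1-\alpha)/\ln8$. Summing eqn. (12) over $j<J$ and applying the Schwarz inequality gives

$$|(\mathbf U_0,F)|\le|(\mathbf U_J,F)|+\|V_J\|\,\mathcal E_s^{1/2}+\|V_J'\|\,\mathcal E_r^{1/2}. \tag{21}$$

By eqns. (17) and (20), $\|V_J\|^2\le Cg\,z_0^2$ and $\|V_J'\|^2\le Cg^{-\beta}z_0^2$.

It remains to apply eqn. (9) to $\mathbf U_J=\mathbf W_J+\mathbf T_J$. For $s<t$ in $I_l$, the mean square increment of $\mathbf W_J$ is at most $(t-s)\langle\int_{I_l}|\mathbf W_J'|^2\rangle$. By eqn. (16), that of $\mathbf T_J$ is at most

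$$\tfrac34\int_s^t\langle V_J'^2\rangle\le C\,(t-s)\Big\langle\int_{I_l}\big(V_J'^2+V_J''^2\big)\Big\rangle .$$

The value $\langle|\mathbf U_J(s)|^2\rangle$ is bounded by twice its average over $I_l$ plus twice the largest mean square increment. Both $\mathbf W_J$ and $V_J$ have wave numbers at most $2\pi$. Eqn. (8) therefore holds with

$$\sum_lh_l\le C\big(z_J^2+\|V_J'\|^2\big)\le Cg^{-\beta}z_0^2 .$$

The degree of $\mathbf U_J$ is at most $2J+1\le Cg^{\beta/2}$. Eqns. (9) and (21) now give eqn. (14).

### D. Diffusion, Dielectric Relaxation and Viscosity

Set $\theta_1=1/(1+\beta/2)<1$. For $N\ge\gamma^{-\theta_1}$ choose $K_0=\lceil N\gamma^{\theta_1}\rceil$. Both terms in the bracket of eqn. (14) are then of order $g\approx\gamma^{-\theta_1}$.

The choice $\mathbf U_0=\hat{\mathbf x}$ gives $1\le CNg\,\mathcal E(F)$ for every position $F$. Hence $\zeta_D\le Cg$.

For the two fields in eqn. (7), apply eqn. (14) to the modes $p\le K_0$ and eqn. (9) to the rest. The low parts have squared norms at most $N^3/12$ and $N^2/6$, respectively. The high part of $s-N/2$ has $\|\mathbf Y\|^2+\|\mathbf Y'\|^2\le Cg^3$, so that $\sum h_l\le Cg^3$. The high part of $y(s)$ satisfies eqn. (8) with $h_l=Cg$. Therefore

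$$\langle RF\rangle^2\le C\big(N^3g+g^3/\gamma\big)\mathcal E(F),\qquad\langle\sigma F\rangle^2\le C\big(N^2g+Ng/\gamma\big)\mathcal E(F).$$

For $N\ge1/\gamma$ the first term dominates in each bracket. This proves eqn. (5).

## 4. Lower Bound on the Friction

A lower bound requires trial functions in eqn. (3) that respond weakly to both sliding and release. A measure of chain length built from the link positions alone is unaffected by sliding. The obvious measure, the number of links, changes by one at each release, and leads only to $\zeta\ge c\gamma^{-1/2}$. We construct a measure which is less sensitive by a power law.

### A. A Geometric Measure of Chain Length

Consider an infinite chain seen from link 0. Its strands $(n_j,\mathbf Q_j)$ are independent and identically distributed. Their projections on the $yz$ plane form a random polygon whose steps are isotropic and have exponential tails.

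Let $a$ be large, $L=(\ln a)^2$ and $B=3\lceil a^2L\rceil$. We write $f\lesssim h$ if $f\le C_\delta a^\delta h$ for every $\delta>0$. A quantity is *negligible* if it decays faster than every power of $a$.

Draw an auxiliary planar Brownian loop of duration $a^2$, conditioned to have diameter between $a/2$ and $a$. Repeat it on a square lattice of spacing $3a$ with a uniformly random offset. Distinct copies are at least $2a$ apart. Probabilities over this array, at fixed chain conformation, are denoted by ${\rm Pr}$.

The *label* of a strand is the set of copies met by its projection. Strand $j$ is *counted* if two conditions hold:

* its label is nonempty;
* the last nonempty label among strands $j-B,\dots,j-1$ exists and differs from it.

The length assigned to strand $j$ is

$$\mu_j=\frac{{\rm Pr}(j\text{ is counted})}{\langle{\rm Pr}(j\text{ is counted})\rangle}. \tag{22}$$

It has mean one, and it depends only on the $y$ and $z$ components of $\mathbf Q_{j-B},\dots,\mathbf Q_j$.

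For any array and any starting point, the polygon meets one copy and later another within $a^2$ steps with probability at least $c$. To see this, prescribe a curve that makes a self-crossing circuit of radius $a/8$ around a point of each of two nearby copies. Such circuits must meet the copies. By Donsker's theorem, the polygon follows the curve to within $a/100$ with probability at least $c$.

Two facts follow. The denominator in eqn. (22) is at least $c/a^2$. Also, the probability that $B/3$ given consecutive strands all have empty labels is negligible.

### B. Sensitivity to a Release Event

Remove link 0, so that strands 0 and 1 merge. Give the merged strand the index 1, denote the new lengths by $\tilde\mu_j$, and set $\tilde\mu_0=0$. The differences $d_j=\tilde\mu_j-\mu_j$ vanish unless $0\le j\le B+1$. Put $\Delta=\sum_jd_j$ and $\Gamma=\sum_j|d_j|$. We show that

$$\langle\Delta^2\rangle\lesssim a^{4-\lambda_2},\qquad\langle\Gamma^2\rangle+\langle\mu_0^2\rangle\lesssim a^{4-\lambda_1}, \tag{23}$$

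where

$$\lambda_k=\frac{(2k+1+\sqrt{97})^2-4}{48},\qquad\lambda_1=3.356\ldots,\qquad\lambda_2=4.510\ldots \tag{24}$$

These numbers come from the theorem of Lawler, Schramm and Werner [17]. Start two packets of $k$ and of 4 independent planar Brownian motions anywhere in the unit disc, with $k=1$ or $2$, and stop them at radius $\Lambda$. The probability that the packets do not intersect is at most $\Lambda^{-\lambda_k+o(1)}$. The essential point is that $\lambda_2>4$.

**Reduction to an avoidance event.** For a given array, at most three strands change status: strands 0 and 1, and the next strand with a nonempty label.

Up to a negligible event, all strands with $|j|\le B$ are shorter than $L$, and a nonempty label occurs within $B/3$ strands on each side. Let $S_-$ and $S_+$ be the nearest nonempty labels on the backward arm ($j\le-1$) and the forward arm ($j\ge2$). The release alters the polygon only within the disc of radius $L$ about link 0.

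If this disc meets no copy, nothing changes and strand 0 is not counted. Otherwise the disc meets exactly one copy, $\mathcal A$, and the following holds.

* If $S_-=\{\mathcal A\}$, no status changes, and strand 0 is not counted.
* If $S_+=\{\mathcal A\}$, the total number of counted strands is unchanged.
* If $S_\pm\ne\{\mathcal A\}$, the corresponding arm reaches distance $a$ from link 0 without touching $\mathcal A$.

Let $E_1$ be the event that the disc meets a copy which the backward arm avoids in this sense. Let $E_2$ be the same event for both arms. Up to terms of negligible mean square,

$$|\Delta|\le Ca^2\,{\rm Pr}(E_2),\qquad\Gamma+\mu_0\le Ca^2\,{\rm Pr}(E_1). \tag{25}$$

**Probability of avoidance.** Place link 0 at the origin. Summing over copies replaces the random offset by Lebesgue measure divided by $9a^2$. Apart from a negligible set, a loop that meets the disc spends at least unit time within distance $2L$ of the origin. We may therefore bound the indicator of a meeting by this occupation time. The condition on the diameter can then be dropped at the cost of a constant factor.

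The law of a Brownian loop, integrated over translations, is invariant under moving its starting point along the loop. Integrating over the duration $a^2$ gives, up to a negligible term,

$${\rm Pr}(E_k)\le C\int_{|\mathbf u|\le2L}d^2u\;{\rm Prob}(\text{a loop started at }\mathbf u\text{ avoids the }k\text{ arms}).$$

The first third of the loop and its reversed last third have density at most 3 with respect to two independent Brownian motions. The integrand is thus at most $3w_k(\mathbf u)^2$, where $w_k(\mathbf u)$ is the probability that one Brownian motion from $\mathbf u$ avoids the arms for a time $a^2/3$. Hence

$$\langle{\rm Pr}(E_k)^2\rangle\le CL^4\sup_{|\mathbf u|\le2L}\langle w_k(\mathbf u)^4\rangle+\text{negligible terms}. \tag{26}$$

Here $\langle w_k^4\rangle$ is the probability that four independent Brownian motions avoid $k$ independent polygonal arms.

**From polygons to Brownian paths.** We use an annulus argument of the type introduced by Burdzy and Lawler [18]. Fix $\delta>0$ and a large $\Lambda$, and consider the radii $R_m=3L\Lambda^m\le a/L$. Apart from a negligible event, the Brownian motions pass all these radii before time $a^2/3$. The first vertex of an arm beyond $R_m$ lies within $2R_m$.

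Since $R_m\to\infty$ with $a$, Donsker's theorem applies to the pieces of the arms between $R_m$ and $R_{m+1}$, uniformly in their starting points. An intersection of the limiting Brownian paths almost surely survives small perturbations of the arm. The reason is that a planar Brownian motion closes arbitrarily small circuits around the point where it first hits the arm.

For large $a$, the conditional probability of no intersection between $R_m$ and $R_{m+1}$ is therefore at most $\Lambda^{-\lambda_k+\delta}$. The strong Markov property allows these factors to be multiplied, which gives $\langle w_k^4\rangle\lesssim a^{-\lambda_k}$. Eqns. (25) and (26) then prove eqn. (23).

### C. A Slow Contour Coordinate

Let $G\ge B$ be an integer bounded by a fixed power of $a$. Put $\nu_j=n_j-\mu_j$ and $\kappa(m)=\max(1-m/G,0)$. Define

$$t_i=\frac1G\sum_{l=0}^{G-1}\Big(s_{i+l}-\sum_{j=i+1}^{i+l}\mu_j\Big)=s_i+\sum_{j>i}\kappa(j-i)\,\nu_j. \tag{27}$$

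This estimates the contour coordinate of link $i$ from those of $G$ neighboring links.

Consider the formal sum $H=\sum_iQ_i^xt_i$, whose change under any single move is a finite sum. Given all $n_j$, $Q_j^y$ and $Q_j^z$, the $Q_i^x$ are independent centered Gaussians of variance $n_i$. The sliding cost per link is therefore

$$\big\langle(\partial H/\partial s_0)^2\big\rangle=1/G. \tag{28}$$

Let $\tilde t_i$ be the values after link 0 is removed, with $\tilde t_0=\tilde t_1$. The release cost per link is

$$\mathcal R=\big\langle(\tilde H-H)^2\big\rangle=\sum_i\big\langle n_i(\tilde t_i-t_i)^2\big\rangle .$$

From eqn. (27),

$$\tilde t_i-t_i=\begin{cases}G^{-1}\sum_{j=1}^{G+i}\nu_j-\kappa(-i)\,\Delta+O(B\Gamma/G),&-G<i<0,\\[3pt] G^{-1}\sum_{j=1}^{G}\nu_j+\mu_1+O(\Gamma),&i=0,\\[3pt] O(\Gamma),&1\le i\le B,\end{cases}$$

and the difference vanishes for all other $i$.

The $\nu_j$ are centered, and are independent at separations larger than $B$. A sum of at most $G$ of them thus has variance at most $CGB\langle\mu_0^2\rangle$. The factors $n_i$ may be bounded by $L$ with negligible error. With eqn. (23),

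$$\mathcal R\lesssim G\langle\Delta^2\rangle+B\big(\langle\Gamma^2\rangle+\langle\mu_0^2\rangle\big)\lesssim G\,a^{4-\lambda_2}+a^{6-\lambda_1}. \tag{29}$$

Choose $G=\lceil a^{2+\lambda_2-\lambda_1}\rceil$, and fix $a$ by $\gamma^{-1}=a^{8+\lambda_2-2\lambda_1}$. The total cost per link, $\mathcal M=1/G+\gamma\mathcal R$, then satisfies $\mathcal M\lesssim1/G$. Since

$$\frac{2+\lambda_2-\lambda_1}{8+\lambda_2-2\lambda_1}\approx0.544>0.54,$$

we obtain

$$\mathcal M\le C\,\gamma^{0.54}. \tag{30}$$

This derivation applies to small $\gamma$. For the remaining $\gamma\le1$, a fixed large $a$ gives the same bound with a larger constant.

### D. Diffusion, Dielectric Relaxation and Viscosity

Return to the finite chain, and let $N\to\infty$ at fixed $a$ and $G$. For a smooth function $\psi$ on $[0,1]$, with $\psi'$ supported in $[\frac14,\frac34]$, define

$$F^x=\sum_iQ_i^x\Big[\psi(s_i/N)+N^{-1}\psi'(s_i/N)\,(t_i-s_i)\Big]. \tag{31}$$

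The second term is kept only for $B<i\le Z-G$. The $\mu_j$ that occur are bounded functions of interior link positions, which eqn. (2) does not differentiate. Mollifying them shows that $F^x$ is an admissible trial function.

A move of the link at $s$ affects a fixed number of terms, over which $\psi$ is linear up to $O(N^{-2})$. The change of $F^x$ is therefore $N^{-1}\psi'(s/N)$ times the change of $H$, with an error of order $N^{-2}$ in every moment. The Mecke formula gives

$$N\big(\mathcal E_s+\gamma\mathcal E_r\big)(F^x)\ \to\ \mathcal M\int_0^1\psi'^2. \tag{32}$$

For the choices below, $\mathcal E_e$ is exponentially small in $N$. It receives contributions only when an outer quarter of the chain contains at most $B+G+2$ links.

*Diffusion.* Take $\psi(0)=1$ and $\psi(1)=0$. Then $x_0+F^x$ is a position, and eqn. (3) gives $\limsup ND\le C\mathcal M$.

*Dielectric relaxation.* Take a nonzero $\psi\ge0$ supported in $[\frac14,\frac34]$. Then $\langle RF^x\rangle=N\int\psi+O(1)$, and so $\liminf\tau^\varepsilon/N^2\ge c/\mathcal M$.

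*Viscosity.* Take the same $\psi$, and construct $F^y$ by exchanging the $x$ and $y$ axes. In every moment, the second term of eqn. (31) sums to $O(N^{-1/2})$, while $\sigma$, $F^x$ and $F^y$ are $O(N^{1/2})$. Hence

$$\langle\sigma F^xF^y\rangle=N\int\psi^2+O(N^{1/2}).$$

Up to $O(N^{1/4})$, $F^y$ equals the integral of $\psi\,dy$ taken outside a stretch of contour length $N^{1/2}$ around any given link. Apart from an event of probability smaller than any power of $1/N$, the change of $F^x$ under a move of that link is determined inside the stretch. The two factors are thus independent to leading order. The product rule and the Schwarz inequality give

$$\mathcal E(F^xF^y)\le(4+o(1))\,\mathcal M\int\psi^2\int\psi'^2 .$$

Therefore $\liminf\eta/N\ge c/\mathcal M$.

Together with eqn. (30), these three estimates prove eqn. (6).

## 5. Summary and Conclusions

In the slip-link model, the friction of a long tracer grows more slowly than the entanglement lifetime and faster than its square root. If $\zeta\sim\gamma^{-\theta}$, then

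$$0.54\le\theta\le\theta_1<1$$

for diffusion, dielectric relaxation and viscosity alike. No assumption about a tube or about the decoupling of modes has been made.

The effect requires both kinds of motion. If sliding is switched off, eqn. (9) and the trial function (31) with $t_i=s_i$ show that $ND$ is of order $\gamma$ for long chains, as in eqn. (1). If release is switched off, eqns. (28) and (32) give $ND\to0$. With both present, $ND\ge c\gamma^{\theta_1}$, which exceeds the sum of the two separate results by a diverging factor.

The Struglinski–Graessley criterion fails as well. At $N\approx\gamma^{-(1+\theta_1)/2}$ the number $\gamma N$ tends to zero with $\gamma$. Yet $N^2D\ge c\gamma^{-(1-\theta_1)/2}$ diverges, so the tracer has already left the reptation regime.

The bounds extend to a matrix with a spectrum of lifetimes. Suppose that each link carries its own release rate, that all rates are at least $\gamma$, and that a fixed fraction of them equal $\gamma$. Section 3 is unchanged, because faster release only increases $\mathcal E$. In section 4 one builds the trial function from the slowest links alone, which again form a Poisson process.

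The Doi–Edwards spectrum of a reptating matrix is of this type, with fraction $8/\pi^2$ and $\gamma\sim P^{-3}$. For long tracers it gives

$$c\,P^{-3\theta_1}\le ND\le C\,P^{-1.62}.$$

A matrix dependence weaker than $P^{-3}$ thus arises even when constraints are released independently. Its observation is not by itself evidence for the correlated release proposed by Klein [4]. Moreover, $\tau^\varepsilon$ is of order $N^2$ for long tracers. In this model the PMC law $N^{19/8}$ [1] can therefore describe at most an intermediate range.

Several questions remain open. The value of $\theta$ has not been determined, nor has the existence of a single exponent been proved. The proof gives a $\theta_1$ close to one, which we have not optimized. The bounds are asymptotic and do not replace fits to data. They do not address constraint porosity, hydrodynamic interactions, or the apparent exponent 3.4 of monodisperse melts. Finally, they exclude $\theta=1/2$ as a universal law, but they have not been proved for the particular lattice models of ref. [10].

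Three tests suggest themselves.

(i) Slip-link simulations at a prescribed release rate should show $ND/\gamma$, extrapolated to long chains, growing without bound as $\gamma$ decreases.

(ii) The growth should disappear when sliding is blocked.

(iii) Tracer diffusion and dielectric data for $N\gg P$ could be plotted against the measured terminal time of the matrix. This would give an effective $\theta$ separately from the finite size corrections of the matrix itself.
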